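\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\hil}{\mathcal{H}}
\newcommand{\mfa}{\mathfrak{A}}
\newcommand{\mfb}{\mathfrak{B}}
\newcommand{\mco}{\mathcal{O}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\Tz}{\mathring{\mathcal{T}}}
\newcommand{\ux}{\underline{x}}
\newcommand{\vx}{\vec{x}}
\newcommand{\vy}{\vec{y}}
\newcommand{\vp}{\vec{p}}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\de}{\delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\fun}{\varphi}
\newcommand{\Ns}{N_{\sharp}}
\newcommand{\Nn}{N_{\natural}}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{The Sharpened Nuclearity Condition\\ in General Quantum Field Theory}
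\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dybalski's sharpened nuclearity condition, so far verified for free fields, is shown to be equivalent to the nuclearity condition of Buchholz and Porrmann in every local quantum field theory in three or more space dimensions. In one and two space dimensions the equivalence fails. For the massless free field the nuclear norms in question are determined up to constants. The proof also gives the optimal model-independent bound on the momentum transfer of local operators.
\end{abstract}

\section{Introduction}

Phase space conditions limit the number of states of bounded energy which can be told apart by measurements in a bounded region \cite{HS,BW}. One of them is Condition~$\Ns$ of Buchholz and Porrmann \cite{BP}. Dybalski \cite{Dy1} strengthened it to Condition~$\Nn$, which also controls measurements in many distant regions. From the latter he derived a form of additivity of energy, the uniqueness of the vacuum accessible with finite energy and, in Lorentz covariant theories, relaxation to this vacuum at large times. He verified the condition for the massive scalar free field in \cite{Dy1} and for the massless one, in $s\geq3$ space dimensions, in \cite{Dy2}; see also \cite{Dy3}, and \cite{Dy4} for a related criterion. These proofs use the Fock space structure, and we know of no result beyond free fields. We show here that for $s\geq 3$ the strengthening is a consequence of locality and positivity of energy, whatever the interaction and the mass spectrum.

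By a \emph{theory} we mean a local net $\mco\to\mfa(\mco)$ of von Neumann algebras over $\R^{s+1}$ which acts irreducibly on a Hilbert space $\hil$ and is covariant under a strongly continuous representation $U(x)=e^{i(Hx^0-\vec P\vx)}$ of the translations. The spectrum of $(H,\vec P)$ lies in the closed forward light cone, and there is an invariant unit vector $\Omega$, inducing the state $\om_0$. Lorentz covariance is not needed. We write $A(x)=\alpha_x(A)=U(x)AU(x)^*$. Let $P_E$ be the spectral projection of $H$ for $[0,E]$, let $\TT_E=P_EB(\hil)_*P_E$ and $\Tz_E=\{\fun-\fun(I)\om_0\,|\,\fun\in\TT_E\}$. A subscript $1$ on a Banach space denotes its unit ball. For a double cone $\mco$ we consider the restriction map
\begin{equation}
\Pi_E:\Tz_E\to\mfa(\mco)^*,\qquad \Pi_E(\fun)=\fun|_{\mfa(\mco)}.
\end{equation}
Each configuration $\ux=(x_1,\ldots,x_N)$ of spacetime points defines a norm on the bounded linear maps between these spaces,
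\begin{equation}
\|\Pi\|_{\ux}=\sup_{\fun\in\Tz_{E,1}}\Big(\sum_{k=1}^N\|\Pi(\alpha_{x_k}^*\fun)\|^2\Big)^{1/2}.
\end{equation}
The nuclear $p$-norm $\|\Pi\|_{p,\ux}$ is the infimum of $(\sum_n\|\Pi_n\|_{\ux}^p)^{1/p}$ over all pointwise convergent decompositions $\Pi=\sum_n\Pi_n$ into rank-one maps. For $N=1$ it is the usual $p$-norm $\|\Pi\|_p$. Spacelike separation is measured by
\begin{equation}
d(x)=\max(|\vx|-|x^0|,0),\qquad \de(\ux)=\min_{k\neq l}d(x_k-x_l),
\end{equation}
where for $N=1$ the value of $\de(\ux)$ may be chosen at will. The two conditions read as follows.
\begin{itemize}
\item[] \textbf{Condition} $\Ns$. $\|\Pi_E\|_p<\infty$ for all $0<p\leq1$, $E\geq0$ and all double cones $\mco$.
\item[] \textbf{Condition} $\Nn$. For all such $p$, $E$, $\mco$ the norms $\|\Pi_E\|_{p,\ux}$ are finite, and $\limsup_{\de(\ux)\to\infty}\|\Pi_E\|_{p,\ux}$ is bounded uniformly in $N$.
\end{itemize}
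The second condition implies the first, and the converse was expected to fail \cite{Dy1}. The main theorem of \cite{Dy2} rests on the estimate
\begin{equation}\label{old}
\|\Pi_E\|_{p,\ux}^2\leq c_\eps\Big(1+\frac{N-1}{(1+\de(\ux))^{s-2-\eps}}\Big),\qquad \eps>0,
\end{equation}
proved there for the massless free field and spacelike configurations.

We prove that for $s\geq3$ Condition $\Ns$ implies (\ref{old}) with $\eps=0$, and hence Condition $\Nn$, in every theory (Theorem~\ref{main}). For $s=1,2$ the implication is false (Theorem~\ref{low}). We also find the true dependence on $N$. Call $\ux$ \emph{$v$-spacelike} if $|x_k^0-x_l^0|\leq v|\vx_k-\vx_l|$ for all $k,l$, and let $\Lambda(\ux)$ be the largest eigenvalue of the Coulomb matrix $\big((1+|\vx_k-\vx_l|)^{2-s}\big)_{k,l=1}^N$. We show that
\begin{equation}\label{new}
\|\Pi_E\|_{p,\ux}^2\leq c\,\Lambda(\ux)\leq c'\Big(1+\frac{N^{2/s}}{\de(\ux)^{s-2}}\Big)
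\end{equation}
holds for $v$-spacelike configurations, $v<1$, in every theory satisfying $\Ns$. For the massless free field it holds also for $v=1$, and at equal times the first inequality can be reversed (Theorem~\ref{free}). The second inequality is elementary. The $n$-th nearest neighbour of $\vx_k$ is at distance at least $c\,\de(\ux)n^{1/s}$, which bounds the row sums of the matrix. It is attained, up to a constant, by cubic arrays of spacing $\de\geq1$ at equal times, for which $\Lambda\geq\max\{1,N(1+\sqrt s\,\de N^{1/s})^{2-s}\}$. Thus (\ref{new}) is optimal.

The argument starts from the observation that a unitary $e^{i\la B}$ cannot lower the energy of a state below zero. Together with locality this bounds the gradient of $x\to\fun(A(x))$ in the square mean (Section~2). For $s\geq3$ a function vanishing at infinity is controlled by its gradient, and this leads to Condition $\Nn$ (Section~3). Section~4 treats the free field and the counterexamples. In the Conclusions we draw two consequences which need no phase space assumption.

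Throughout we take $E>0$, since $\Pi_0$ is a restriction of $\Pi_E$. Constants $c$ may depend on the theory and on $E$, $\mco$, $p$, but never on $N$, $\ux$ or on the observables and functionals being estimated.

\section{Gradients of Expectation Values}

We begin with two lemmas about an arbitrary self-adjoint operator $K\geq0$. Let $Q_L$ be its spectral projection for $]-\infty,L]$ and put $\|X\|_L=\|Q_LXQ_L\|$. For a bounded self-adjoint $B$ we write
\[
B_t=e^{itK}Be^{-itK},\qquad B(h)=\int dt\,h(t)B_t,\qquad \hat h(\om)=\int dt\,h(t)e^{i\om t}.
\]
We assume that $B$ has \emph{transfer in} $[-\Delta,\Delta]$, that is, $B(h)=B$ for every Schwartz function with $\hat h=1$ near this interval. Then $t\to B_t$ is smooth in norm. The operators $B_t$, $\dot B=i[K,B]$ and $\ddot B=i[K,\dot B]$ map $Q_L\hil$ into $Q_{L+\Delta}\hil$.

The first lemma applies the classical inequality $g'^2\leq 2g\sup|g''|$ for non-negative functions (cf.\ \cite{Gl}) to the energy of a perturbed state. Perturbations of this kind are familiar from the theory of passive states \cite{PW}.

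\begin{lemma}\label{basic}
For any $L\geq 0$ we have $\|\dot B\|_L^2\leq 2L\,\|[B,\dot B]\|$.
\end{lemma}

\begin{proof}
The operator $B$ preserves the domain of $K$ and is bounded in the graph norm. Hence, for a unit vector $\Psi\in Q_L\hil$ and $\Psi_\la=e^{-i\la B}\Psi$, the function $g(\la)=(\Psi_\la|K\Psi_\la)\geq0$ is smooth. It satisfies $g(0)\leq L$, $g'(0)=-(\Psi|\dot B\Psi)$ and $|g''|\leq M:=\|[B,\dot B]\|$. Thus $0\leq L+\la g'(0)+\la^2M/2$ for all real $\la$, which gives $g'(0)^2\leq2LM$. Since $\dot B$ is self-adjoint, the claim follows.
\end{proof}

To obtain nuclearity we need more: $\dot B$ should be small at low energies if the commutators are small there. The first step of the next proof uses an argument of Buchholz \cite{Bu}, with energy cut-offs as in \cite[Lemma~4.1]{Dy1}. The second step replaces $K$ by a convex function of $K$ which vanishes at high energies.

\begin{lemma}\label{cutoff}
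Let $L,\Delta>0$, $m\in\mathbb N$, $0<\eta\leq1$ and $L'=L+1+3\Delta$. Suppose that
\begin{equation}\label{hyp}
\|[B,\dot B]\|\leq1,\qquad \|[B,B_t]\|_{L'}\leq\eta(1+|t|)^m\quad\text{for all }t\in\R.
\end{equation}
Then $\|\dot B\|_L\leq c\,\eta^{1/(4m+16)}$, where $c$ depends only on $L$, $\Delta$, $m$.
\end{lemma}

\begin{proof}
Put $\eps=\eta^{1/(2m+8)}$. By Lemma~\ref{basic}, $\|\dot B\|_{L'}\leq c$.

\emph{Step 1.} We show that $\|\ddot B\|_{L'}\leq c\eps$. Choose a real, even $\chi\in C_0^\infty(]-2,2[)$ equal to one on $[-1,1]$. Set
\[
\hat h_0(\om)=i\om\chi(\om/\eps),\qquad
\hat h(\om)=-\om^2\big(1-\chi(\om/\eps)\big)\chi\big(\om/(2\Delta)\big)1_{\om<0}.
\]
Then $\ddot B=\dot B(h_0)+Y+Y^*$ with $Y=B(h)$. By scaling, $\|h_0\|_1\leq c\eps$, so $\|\dot B(h_0)\|_{L'}\leq c\eps$. The function $\hat h$ is supported in $[-4\Delta,0]$, and its derivatives up to order $m+2$ are bounded by $c\eps^{-m-2}$. Therefore $|h(t)|\leq c\eps^{-m-2}(1+|t|)^{-m-2}$, and (\ref{hyp}) gives
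\[
\|[Y,Y^*]\|_{L'}\leq\eta\Big(\int dt\,|h(t)|(1+|t|)^m\Big)^2\leq c\,\eta\,\eps^{-2m-4}.
\]
Moreover $YQ_l=Q_{l-\eps}YQ_l$, because $\hat h(\om)=0$ for $\om>-\eps$. For $l\leq L'$ it follows that
\[
\|YQ_l\|^2=\|YQ_lY^*\|\leq\|YY^*\|_{l-\eps}\leq\|[Y,Y^*]\|_{L'}+\|YQ_{l-\eps}\|^2 .
\]
Since $Q_l=0$ for $l<0$, at most $L'/\eps+1$ iterations yield $\|YQ_{L'}\|^2\leq c\,\eta\,\eps^{-2m-5}\leq c\eps^2$. This completes the first step.

\emph{Step 2.} Fix a real $G\in C_0^\infty(\R)$ which is convex on $[0,\infty[$, has derivative $-1$ on $[0,L]$ and vanishes on $[L+1,\infty[$. Write $G(K)=\int dt\,\check G(t)e^{itK}$ and $D(X)=i[B,X]$. A direct computation gives
\begin{equation}\label{second}
D^2(e^{itK})=[B,B_t]e^{itK}-(B_t-B)e^{itK}(B-B_{-t}).
\end{equation}
We compress this identity with $Q=Q_{L'-\Delta}$, which allows us to insert $Q_{L'}$ between the factors of the last term. By Taylor's formula,
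\[
\big\|Q\big\{(B_t-B)e^{itK}(B-B_{-t})-t^2\dot Be^{itK}\dot B\big\}Q\big\|\leq|t|^3\|\dot B\|_{L'}\|\ddot B\|_{L'}\leq c\eps|t|^3 .
\]
Now integrate (\ref{second}) against $\check G$. Using (\ref{hyp}) and $\eta\leq\eps$, we obtain
\[
\big\|QD^2(G(K))Q-Q\dot BG''(K)\dot BQ\big\|\leq c\eps .
\]
Here $G''(K)\geq0$, because $K\geq0$. Also $D^2(G(K))=QD^2(G(K))Q$, because $G(K)=Q_{L+1}G(K)Q_{L+1}$ and $L'-\Delta=L+1+2\Delta$. Thus $D^2(G(K))\geq-c\eps$ on all of $\hil$.

Let $\Psi$ and $\Psi_\la$ be as in the previous proof and put $g(\la)=(\Psi_\la|G(K)\Psi_\la)$. Then $|g|\leq\|G\|_\infty$, $g''\geq-c\eps$ and $g'(0)=(\Psi|\dot B\Psi)$. Hence $\la g'(0)\leq2\|G\|_\infty+c\eps\la^2/2$ for all real $\la$, so $g'(0)^2\leq4c\|G\|_\infty\eps$.
\end{proof}

We return to field theory. Given $E$, we fix a real Schwartz function $\zeta$ on $\R^{s+1}$ whose Fourier transform $\int dx\,\zeta(x)e^{i(p^0x^0-\vp\vx)}$ has compact support and equals one on the Euclidean ball of radius $3E$. The operator $A_\zeta=\int dx\,\zeta(x)A(x)$ satisfies $P_EA_\zeta P_E=P_EAP_E$. Therefore, for $\fun\in\TT_E$, the function $u(x)=\fun(A(x))$ is smooth, has bounded derivatives and satisfies
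\begin{equation}\label{repro}
u(x)=\int dz\,\zeta(z)u(x+z).
\end{equation}
For a complex measure $\sigma$ of compact support in $\R^{s+1}$ we put
\begin{equation}
\lan\sigma\ran^2=\iint d|\sigma|(x)\,d|\sigma|(y)\,(1+d(x-y))^{-s-1}.
\end{equation}
Estimates in terms of such double integrals, and the use of several time axes, appear in Herdegen's work \cite{He}. For the above kernel his bounds require derivatives of order greater than $(s+2)/2$, whereas we need a single derivative.

\begin{proposition}\label{gradient}
Let $s\geq1$ and $\theta=1/(4s+20)$. For any $E$ and $\mco$ there are $E'\geq E$ and $c$ such that, for all $A\in\mfa(\mco)_1$, $\fun\in\TT_{E,1}$ and $a=0,\ldots,s$, the function $u(x)=\fun(A(x))$ satisfies
\begin{equation}\label{grad}
\Big|\int d\sigma\,\partial_au\Big|\leq c\,\|P_{E'}AP_{E'}\|^\theta\lan\sigma\ran .
\end{equation}
If $T:\R^s\to\R$ has Lipschitz constant $v<1$, then
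\begin{equation}\label{surface}
\int d^sy\,|(\partial_au)(T(\vy),\vy)|^2\leq c_v\|P_{E'}AP_{E'}\|^{2\theta}.
\end{equation}
\end{proposition}

\begin{proof}
We may assume that $A$ is self-adjoint and $\sigma\neq0$ is real. Let $e=(1,\vec w)$ with $|\vec w|\leq1/2$, and $K=H-\vec w\vec P$, so that $e^{itK}=U(te)$. By the spectrum condition, $H/2\leq K\leq3H/2$. The operators $A_\zeta(x)$ have transfer in an interval $[-\Delta,\Delta]$ which depends only on $\zeta$. Put $L=3E/2$, $L'=L+1+3\Delta$ and $E'=2(L'+\Delta)$. Then $P_E\leq Q_L$ and $Q_{L'+\Delta}\leq P_{E'}$. Let $\eta\in\,]0,1]$ be any upper bound for $\|P_{E'}AP_{E'}\|$.

By locality and the rapid decay of $\zeta$ and its derivatives,
\begin{equation}\label{local}
\|[A_\zeta,A_\zeta(x)]\|+\|[A_\zeta,\dot A_\zeta(x)]\|\leq c\,(1+d(x))^{-2s-2}.
\end{equation}
On the other hand, $\|[A_\zeta,A_\zeta(x)]\|_{L'}\leq2\|A_\zeta\|_{L'+\Delta}^2\leq c\eta^2$. We take the geometric mean of the two bounds and use $d(x+te)\geq d(x)-3|t|/2$ to get
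\begin{equation}\label{mean}
\|[A_\zeta,A_\zeta(x+te)]\|_{L'}\leq c\,\eta\,(1+|t|)^{s+1}(1+d(x))^{-s-1}.
\end{equation}
Let $B=\int d\sigma(x)A_\zeta(x)$. By (\ref{local}) and (\ref{mean}), $B/(c\lan\sigma\ran)$ satisfies (\ref{hyp}) with $m=s+1$ for a suitable $c$. Lemma~\ref{cutoff} gives
\[
\Big|\int d\sigma\,(\partial_0+\vec w\cdot\nabla)u\Big|=|\fun(\dot B)|\leq\|\dot B\|_L\leq c\,\eta^\theta\lan\sigma\ran .
\]
The vectors $e$ span $\R^{s+1}$, so (\ref{grad}) follows.

Finally, let $\sigma$ be the image of $g(\vy)d^sy$ on the graph of $T$, where $g$ is bounded and of compact support. On this graph $d(x-y)\geq(1-v)|\vx-\vy|$, so $\lan\sigma\ran\leq c_v\|g\|_2$ by Young's inequality. Thus (\ref{surface}) follows from (\ref{grad}) by duality.
\end{proof}

\section{Verification of Condition $\Nn$}

In this section $s\geq3$. Let $\vec V(\vy)=\vy/(|S^{s-1}|\,|\vy|^s)$. If $w$ is a Lipschitz function on $\R^s$ which vanishes at infinity and has $\nabla w\in L^2$, then integration along rays gives
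\begin{equation}\label{rays}
w(\vx)=\int d^sy\,\vec V(\vy)\cdot\nabla w(\vx-\vy).
\end{equation}
The integral converges absolutely, because $\vec V$ is locally integrable and square-integrable at infinity. With $\xi(\vy)=(1+|\vy|)^{-s-1}$ we have the standard estimates
\begin{equation}\label{conv}
|\vec V|*|\vec V|=c\,|\vy|^{2-s},\qquad
\xi*|\vec V|*|\vec V|+\xi*\xi*|\vec V|*|\vec V|\leq c\,(1+|\vy|)^{2-s}.
\end{equation}
A $v$-spacelike configuration lies on the graph of a bounded function with Lipschitz constant $v$, namely
\[
T(\vy)=\min\big\{\max_lx_l^0,\ \min_k(x_k^0+v|\vy-\vx_k|)\big\}.
\]
For a function $u$ on spacetime we write $u_\tau(\vy)=u(T(\vy)+\tau,\vy)$.

\begin{lemma}\label{sampling}
Let $\ux$ be $1$-spacelike and let $T$ be a bounded $1$-Lipschitz function with $T(\vx_k)=x_k^0$. Let $u$ be smooth and bounded with bounded first derivatives. Suppose that $u$ satisfies (\ref{repro}) and tends to zero as $|\vx|\to\infty$, uniformly for bounded $x^0$. Then
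\[
\sum_{k=1}^N|u(x_k)|^2\leq c\,\Lambda(\ux)\sup_{\tau\in\R}\|\nabla u_\tau\|_2^2 .
\]
\end{lemma}

\begin{proof}
In (\ref{repro}), taken at $x=x_k$, substitute $z=(\tau+T(\vy)-T(\vx_k),\vy-\vx_k)$. Since $|\tau|\leq|z^0|+|\vec z|$ and $\zeta$ decays rapidly,
\[
|u(x_k)|\leq c\int\frac{d\tau}{1+\tau^2}\int d^sy\,\xi(\vy-\vx_k)|u_\tau(\vy)| .
\]
Let $\gamma_k\geq0$ with $\sum_k\gamma_k^2=1$, and put $\varrho=\sum_k\gamma_k\xi(\,\cdot-\vx_k)$. By (\ref{rays}),
\[
\int d^sy\,\varrho\,|u_\tau|\leq\|\varrho*|\vec V|\|_2\,\|\nabla u_\tau\|_2 .
\]
By (\ref{conv}), $\|\varrho*|\vec V|\|_2^2\leq c\sum_{k,l}\gamma_k\gamma_l(1+|\vx_k-\vx_l|)^{2-s}\leq c\Lambda(\ux)$. Taking the supremum of $\sum_k\gamma_k|u(x_k)|$ over $\gamma$ proves the lemma.
\end{proof}

For an operator $X$ with $P_EXP_E$ bounded we introduce the seminorm
\begin{equation}
|X|_{\ux}=\sup_{\fun\in\TT_{E,1}}\Big(\sum_{k=1}^N|\fun(X(x_k))|^2\Big)^{1/2}.
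\end{equation}
The rank-one map $\fun\to\fun(X)\tau$, where $\tau\in\mfa(\mco)^*$, has $\|\cdot\|_{\ux}$-norm at most $\|\tau\|\,|X|_{\ux}$. The next proposition estimates this seminorm without any phase space assumption.

\begin{proposition}\label{sum}
Let $A\in\mfa(\mco)_1$ with $\om_0(A)=0$, and put $\eta=\|P_{E'}AP_{E'}\|$, with $E'$ and $\theta$ as in Proposition~\ref{gradient}. Then
\begin{itemize}
\item[(a)] $|A|_{\ux}^2\leq c\,\eta^{2\theta}\big(1+N(1+\de(\ux))^{2-s}\big)$ for every configuration $\ux$,
\item[(b)] $|A|_{\ux}^2\leq c_v\,\eta^{2\theta}\Lambda(\ux)$ if $\ux$ is $v$-spacelike with $v<1$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $u(x)=\fun(A(x))$ with $\fun\in\TT_{E,1}$. By locality and irreducibility, every weak limit point of $A(x)$ as $d(x)\to\infty$ is a multiple of $I$. The multiple is $\om_0(A)=0$, so $u(x)\to0$ in this limit. Since $\nabla u_\tau=\nabla u+\partial_0u\,\nabla T$, part (b) follows from (\ref{surface}) and Lemma~\ref{sampling}.

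For part (a) put $\de=\de(\ux)$ and $R=(1+\de)/4$. We apply (\ref{rays}) to $u(x_k^0,\cdot\,)$ and write $u(x_k)=u_k'+u_k''$, where the two terms come from $|\vy|\leq R$ and $|\vy|>R$, respectively. By the Cauchy--Schwarz inequality and (\ref{surface}) with constant $T$,
\begin{equation}\label{far}
\sum_k|u_k''|^2\leq c\,\eta^{2\theta}NR^{2-s}.
\end{equation}
Next, let $\gamma_k\in\mathbb C$ with $\sum_k|\gamma_k|^2=1$. Then $\sum_k\gamma_ku_k'=\sum_{a=1}^s\int d\sigma_a\,\partial_au$, where $\sigma_a=\sum_k\gamma_k\sigma_{a,k}$ and $\sigma_{a,k}$ is the image of $V_a(\vy)1_{|\vy|\leq R}\,d^sy$ under $\vy\to x_k-(0,\vy)$. By (\ref{conv}), $\lan\sigma_{a,k}\ran\leq c$. Each $|\sigma_{a,k}|$ has mass at most $R$. For $k\neq l$ we have $1+d(x-y)\geq1+\de-2R=2R$ on the supports of $\sigma_{a,k}$ and $\sigma_{a,l}$. Hence
\[
\lan\sigma_a\ran^2\leq c+\Big(\sum_k|\gamma_k|\Big)^2R^2(2R)^{-s-1}\leq c\,(1+NR^{1-s}).
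\]
Now (\ref{grad}) gives $\sum_k|u_k'|^2\leq c\,\eta^{2\theta}(1+NR^{1-s})$. Together with (\ref{far}) and $R\geq1/4$, this proves (a).
\end{proof}

It remains to expand $\Pi_E$ in terms of local observables for which $\eta$ is small. The following lemma adapts the standard passage from approximation numbers to nuclear decompositions \cite{Pi}. We use Auerbach's lemma: a finite-dimensional normed space has a basis of unit vectors whose coordinate functionals have norm one.

\begin{lemma}\label{decomposition}
Assume Condition $\Ns$. For any $E'\geq E$, $0<\theta\leq1$ and $0<p\leq1$ there are $A_n\in\mfa(\mco)_1$ with $\om_0(A_n)=0$ and $\tau_n\in\mfa(\mco)^*$ such that
\[
\Pi_E(\fun)=\sum_n\fun(A_n)\tau_n,\qquad \sum_n\|\tau_n\|^p\,\|P_{E'}A_nP_{E'}\|^{\theta p}<\infty .
\]
\end{lemma}

\begin{proof}
Fix $M$ with $M\theta>1+1/p$. Since $\Pi_{E'}$ is $1/(M+1)$-nuclear, we can write $\Pi_{E'}(\fun)=\sum_{n\geq1}S_n(\fun)\psi_n$ with $\psi_n\in\mfa(\mco)^*$, ordered so that $\|S_n\|\,\|\psi_n\|\leq cn^{-M-1}$. For $j\geq0$ let $X_j\subset\mfa(\mco)$ be the common kernel of $\om_0,\psi_1,\ldots,\psi_{2^j}$, and let $X_{-1}=\ker\om_0$. If $\om_0(A)=0$, then $\fun(A)=(\fun-\fun(I)\om_0)(A)$. Therefore
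\begin{equation}\label{small}
\|P_{E'}AP_{E'}\|\leq c\,2^{-jM}\|A\|\qquad\text{for }A\in X_j,\ j\geq-1 .
\end{equation}
The codimension of $X_j$ is at most $2^j+1$. Lifting an Auerbach basis of the quotient, we obtain a projection $R_j$ onto $X_j$ with $\|R_j\|\leq c\,2^j$. For $j=-1$ we take $R_{-1}A=A-\om_0(A)I$.

For $j\geq0$ the map $R_{j-1}-R_j$ vanishes on $X_j$, so its rank is at most $2^{j+1}$. Its range lies in $X_{j-1}$. An Auerbach basis of this range gives
\[
(R_{j-1}-R_j)A=\sum_{i\leq2^{j+1}}\tau_{j,i}(A)A_{j,i},\qquad A_{j,i}\in X_{j-1},\quad\|A_{j,i}\|\leq1,\quad\|\tau_{j,i}\|\leq c\,2^j .
\]
By (\ref{small}),
\[
\sum_{j,i}\|\tau_{j,i}\|^p\|P_{E'}A_{j,i}P_{E'}\|^{\theta p}\leq c\sum_j2^{j(1+p-M\theta p)}<\infty .
\]
In particular, $\sum_{j,i}\fun(A_{j,i})\tau_{j,i}$ converges absolutely for $\fun\in\Tz_E$. Its sum is $\Pi_E(\fun)$, since $\fun(A)=\fun(R_{-1}A)$ and $|\fun(R_jA)|\leq c\,2^{j(1-M)}\|\fun\|\,\|A\|\to0$.
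\end{proof}

This decomposition does not depend on the configuration, and it gives
\[
\|\Pi_E\|_{p,\ux}^p\leq\sum_n\|\tau_n\|^p\,|A_n|_{\ux}^p .
\]
Inserting the bounds of Proposition~\ref{sum}, we arrive at the main result.

\begin{theorem}\label{main}
In $s\geq3$ space dimensions a theory satisfies Condition $\Nn$ if and only if it satisfies Condition $\Ns$. In that case, for any $0<p\leq1$, $E$ and $\mco$,
\begin{align}
\|\Pi_E\|_{p,\ux}^2&\leq c\Big(1+\frac{N}{(1+\de(\ux))^{s-2}}\Big)&&\text{for all }\ux,\label{mainall}\\
\|\Pi_E\|_{p,\ux}^2&\leq c_v\,\Lambda(\ux)&&\text{for $v$-spacelike }\ux,\ v<1.\label{mainv}
\end{align}
\end{theorem}

\section{Massless Free Fields and Optimality}

We now show that neither the bound (\ref{mainv}) nor the restriction $s\geq3$ can be improved. Let $s\geq2$, let $\hil$ be the symmetric Fock space over $L^2(\R^s,d^sp)$ and $\om=|\vp|$. Translations act on the single-particle space as multiplication by $e^{ipx}$, where $px=|\vp|x^0-\vp\vx$. We write $\phi(f)=a^*(f)+a(f)$ and $W(f)=e^{i\phi(f)}$. It suffices to consider double cones $\mco$ based on a ball centered at the origin. The algebra $\mfa(\mco)$ is generated by the $W(f)$ with $f$ in
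\[
\DD(\mco)=\{\,\om^{-1/2}\widetilde F_++i\om^{1/2}\widetilde F_-\ |\ F_\pm\text{ real, smooth, supported in the ball}\,\},
\]
where the tilde is the unitary Fourier transform. We denote the closure of $\DD(\mco)$ by $\LL$ and the characteristic function of $\{|\vp|\leq E\}$ by $1_E$.

We first set up a variant of the expansions used in \cite{BP,Bos,Dy2}. Let $\chi\in C_0^\infty(\R^s)$ be real and equal to one on the ball. For a multiindex $\beta$, the moments $\int d^sy\,y^\beta F_+$ and $\int d^sy\,y^\beta F_-$ are equal to $-2\,\mathrm{Im}\lan b|f\ran$, with
\[
b=\tfrac i2\om^{1/2}\widetilde{y^\beta\chi}\qquad\text{and}\qquad b=-\tfrac12\om^{-1/2}\widetilde{y^\beta\chi},
\]
respectively. These vectors have norms at most $c^{|\beta|+1}$. We normalize them and label the pairs $(\beta,\pm)$ by $j=0,1,\ldots$, with $j=0$ corresponding to $(0,+)$. The Taylor series of $\widetilde F_\pm$ then take the form
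\begin{equation}\label{taylor}
1_Ef=\sum_j\ell_j(f)g_j,\qquad\ell_j(f)=-2\,\mathrm{Im}\lan b_j|f\ran,\qquad\|b_j\|=1,
\end{equation}
which extends to $f\in\LL$ by continuity. Each $g_j$ is a multiple of $\vp^{\,\beta}\om^{\mp1/2}1_E/\beta!$, so that
\begin{equation}\label{gj}
|g_j|\leq t_j\,\om^{-1/2}1_E\ \text{ for all }j,\qquad|g_j|\leq t_j\,\om^{1/2}1_E\ \text{ for }j\neq0,
\end{equation}
with $t_j=c^{|\beta|+1}/\beta!$. In particular $\sum_jt_j^p<\infty$ for all $p>0$.

For a finitely supported multiindex $\mu$, let $\tau_\mu(A)$ be the vacuum expectation value of the multiple commutator of $A$ with the operators $\phi(b_j)$, each taken $\mu_j$ times. Since $[\phi(b_j),W(f)]=\ell_j(f)W(f)$, we have
\[
\tau_\mu(W(f))=e^{-\|f\|^2/2}\ell(f)^\mu .
\]
Expanding the commutators writes $\tau_\mu$ as a sum of $2^{|\mu|}$ vector functionals on $B(\hil)$. A product of $n$ operators $\phi(b_j)$ applied to $\Omega$ has norm at most $2^n\sqrt{n!}$. Hence $\|\tau_{\mu+\nu}\|\leq8^{|\mu|+|\nu|}\sqrt{|\mu|!\,|\nu|!}$. For $0<p\leq1$ we have $(|\mu|!/\mu!)^p\leq|\mu|!/\mu!$, so the multinomial formula gives, for any $C>0$,
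\begin{equation}\label{summable}
\sum_{\mu,\nu}\Big(\frac{\|\tau_{\mu+\nu}\|}{\mu!\,\nu!}\,C^{|\mu|+|\nu|}t^{\mu+\nu}\Big)^p
\leq\Big(\sum_{n=0}^\infty\frac{(8C)^{np}}{(n!)^{p/2}}\Big(\sum_jt_j^p\Big)^n\Big)^2<\infty .
\end{equation}
We also use the standard energy bounds
\begin{equation}\label{energy}
a(f)P_E=P_Ea(1_Ef)P_E,\qquad\|a(f)P_E\|\leq E^{1/2}\|\om^{-1/2}1_Ef\| .
\end{equation}

Let first $s\geq3$. Normal ordering and (\ref{taylor}) give, for $A=W(f)$,
\begin{equation}\label{expansion}
P_EAP_E=\sum_{\mu,\nu}\frac{i^{|\mu|+|\nu|}}{\mu!\,\nu!}\,\tau_{\mu+\nu}(A)\,P_E\,a^*(g)^\mu a(g)^\nu P_E .
\end{equation}
By (\ref{gj})--(\ref{energy}) the series converges uniformly for $\|A\|\leq1$. Both sides are therefore ultraweakly continuous in $A$, and the identity holds on $\mfa(\mco)$. The quantity which governs the nuclear norms turns out to be
\begin{equation}
\kappa_E(\ux)=\sup_{\sum_k|\gamma_k|^2=1}\ \int_{|\vp|\leq E}\frac{d^sp}{|\vp|^2}\,\Big|\sum_{k=1}^N\gamma_ke^{ipx_k}\Big|^2 .
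\end{equation}
Part (a) of the next lemma is a sharp form of \cite[Lemma~3.1]{Dy2}.

\begin{lemma}\label{monomials}
Let $s\geq3$.
\begin{itemize}
\item[(a)] Let $X$ be a normally ordered product of $n\geq1$ creation and annihilation operators of functions $f_i$ with $1_E|f_i|\leq\om^{-1/2}$. Then $|X|_{\ux}\leq c^n\kappa_E(\ux)^{1/2}$.
\item[(b)] If $r\,\om^{-1/2}\leq|f|\leq\om^{-1/2}$ on $\{|\vp|\leq E\}$, where $r>0$, then $|\phi(f)|_{\ux}\geq c^{-1}r\,\kappa_E(\ux)^{1/2}$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Passing to the adjoint if necessary, we may assume that $X=X'a(f)$ and $f=1_Ef$. By (\ref{energy}), $\|P_EX'P_E\|\leq c^{n-1}$. The definition of $\kappa_E$ gives $\sum_k|\lan e^{ipx_k}f|\psi\ran|^2\leq\kappa_E(\ux)\lan\psi|\om\psi\ran$ for single-particle vectors $\psi$. After second quantization this reads $\sum_k(a^*(f)a(f))(x_k)\leq\kappa_E(\ux)H$. Thus, for unit vectors $\Phi,\Psi\in P_E\hil$,
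\[
\sum_k|(\Phi|X(x_k)\Psi)|^2\leq c^{2n-2}\sum_k\|a(f)(x_k)\Psi\|^2\leq c^{2n-2}E\,\kappa_E(\ux).
\]
The functionals $(\Phi|\cdot\Psi)$ generate $\TT_{E,1}$ as a closed convex set, which proves (a).

(b) Let $\gamma$ realize the supremum defining $\kappa_E(\ux)$ and put $h=f\sum_k\gamma_ke^{ipx_k}$. Then $|\phi(f)|_{\ux}\geq\|P_E\sum_k\bar\gamma_k\phi(f)(x_k)P_E\|$. Averaging over the unitary group of the particle number, which commutes with $P_E$, isolates the annihilation part, so $|\phi(f)|_{\ux}\geq\|a(h)P_E\|$. It suffices to show that
\begin{equation}\label{lower}
\|a(h)P_E\|\geq c^{-1}\|\om^{-1/2}1_Eh\| .
\end{equation}
Single-particle vectors give $\|a(h)P_E\|\geq\|1_Eh\|$, which takes care of the region $E/2\leq|\vp|\leq E$. For the remaining region put $h_\eps=h1_{\eps\leq|\vp|\leq E/2}$. If $h_\eps\neq0$, let $\Psi$ be the normalized coherent vector with
\[
a(\vp)\Psi=g(\vp)\Psi,\qquad g=\frac{E^{1/2}}{2}\,\frac{\om^{-1}h_\eps}{\|\om^{-1/2}h_\eps\|}.
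\]
Its mean energy is $E/4$, so $(\Psi|P_{E/2}\Psi)\geq1/2$. Since $a(\vp)P_E=P_{E-|\vp|}a(\vp)$ and $\bar hg\geq0$,
\[
(\Psi|a(h)P_E\Psi)=\int d^sp\,\overline{h(\vp)}\,g(\vp)\,(\Psi|P_{E-|\vp|}\Psi)\geq\tfrac14E^{1/2}\|\om^{-1/2}h_\eps\| .
\]
Letting $\eps\to0$ completes the proof of (\ref{lower}).
\end{proof}

\begin{theorem}\label{free}
For the massless scalar free field in $s\geq3$ space dimensions, any $0<p\leq1$ and every configuration $\ux$ in $\R^{s+1}$,
\begin{equation}\label{twosided}
c^{-1}\kappa_E(\ux)\leq\|\Pi_E\|_{p,\ux}^2\leq c\,\kappa_E(\ux).
\end{equation}
Moreover:
\begin{itemize}
\item[(a)] $\kappa_E(\ux)\leq c\Lambda(\ux)$ if $\ux$ is $1$-spacelike.
\item[(b)] $\kappa_E(\ux)\geq c^{-1}\Lambda(\ux)$ if all the times $x_k^0$ are equal.
\item[(c)] $\kappa_E(\ux)$ tends to a constant independent of $N$ when all $x_k-x_l$, $k\neq l$, tend to infinity in arbitrary directions.
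\end{itemize}
\end{theorem}

\begin{proof}
We evaluate (\ref{expansion}) on $\fun\in\Tz_E$. The term $\mu=\nu=0$ drops out, and Lemma~\ref{monomials}(a) and (\ref{summable}) give the upper bound in (\ref{twosided}).

For the lower bound take $f=\om^{-1/2}\widetilde F_+$, where $F_+\geq0$ is even and has so small a support that $\widetilde F_+>0$ on $\{|\vp|\leq E\}$. We normalize $f$ so that Lemma~\ref{monomials}(b) applies. For $0<\la\leq1$ put $A=W(\la f)$. Between the projections $P_E$ we have
\[
e^{\la^2\|f\|^2/2}\big(A-\om_0(A)I\big)=i\la\phi(f)+\sum_{m+n\geq2}\frac{(i\la)^{m+n}}{m!\,n!}a^*(f)^ma(f)^n .
\]
By the lemma, the seminorm $|\cdot|_{\ux}$ of the right-hand side is at least $(c^{-1}\la-c\la^2)\kappa_E(\ux)^{1/2}$. We fix a small $\la$, independent of $\ux$, and note that
\[
|A-\om_0(A)I|_{\ux}\leq2\|\Pi_E\|_{\ux}\leq2\|\Pi_E\|_{p,\ux}.
\]

(a) By duality, $\kappa_E(\ux)$ is the supremum of $\sum_k|u(x_k)|^2$ over the functions $u(x)=\int d^sp\,|\vp|^{-1}\psi(\vp)e^{ipx}$, where $\psi\in C_0^\infty(\{0<|\vp|<E\})$ and $\|\psi\|_2=1$. These solve the wave equation and satisfy the assumptions of Lemma~\ref{sampling}. Conservation of energy between a time slice and the graph of $T+\tau$ gives
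\[
\int d^sy\,\Big(|\nabla u+\partial_0u\,\nabla T|^2+(1-|\nabla T|^2)|\partial_0u|^2\Big)(T(\vy)+\tau,\vy)=2(2\pi)^s .
\]
Hence $\|\nabla u_\tau\|_2^2\leq2(2\pi)^s$, and Lemma~\ref{sampling} proves (a).

(b) Choose a smooth function $\vartheta\neq0$ with $0\leq\vartheta\leq1_E$ and non-negative Fourier transform, for example a multiple of the convolution square of an even, non-negative bump function. Inserting $\vartheta$ into the integral defining $\kappa_E$ can only decrease it. The resulting quadratic form in $\gamma$ has the matrix
\[
c\,\big(|\cdot|^{2-s}*\widetilde\vartheta\big)(\vx_k-\vx_l)\geq c'(1+|\vx_k-\vx_l|)^{2-s}.
\]
The largest eigenvalue of a symmetric matrix with non-negative entries is monotone in the entries, so (b) follows.

(c) The number $\kappa_E(\ux)$ is the largest eigenvalue of the matrix $k(x_k-x_l)$, where
\[
k(x)=\int_0^Edr\,r^{s-3}e^{irx^0}\int_{S^{s-1}}d\vec n\,e^{-ir\vec n\vx}.
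\]
As $|\vx|\to\infty$ the inner integral tends to zero for $r>0$, so $k(x)\to0$ uniformly in $x^0$. For bounded $\vx$ and $|x^0|\to\infty$ we have $k(x)\to0$ by the Riemann--Lebesgue lemma. Thus $\kappa_E(\ux)\to k(0)$.
\end{proof}

We turn to low dimensions. For $s=2$ the free field has a family of vacua, labeled by a constant shift of the field, which can be reached from one another with finite energy \cite{BWa,Dy2}. This model does not separate the two conditions, as it already violates $\Ns$ \cite{BP}. We restore nuclearity by making the shift periodic. Let
\[
q(f)=\int d^2y\,F_+(\vy)=2\pi\lim_{\vp\to0}\om^{1/2}f(\vp),\qquad f\in\DD(\mco).
\]
The second expression shows that $q$ is Poincar\'e invariant. We therefore obtain a Poincar\'e covariant local net by setting
\begin{equation}
\mfb(\mco)=\{\,W(f)\ |\ f\in\DD(\mco),\ q(f)\in\Z\,\}''
\end{equation}
for centered double cones, and extending by covariance and additivity. Restricting it to a plane (cf.\ \cite{Bos} for such restrictions), we get a Poincar\'e covariant local net in $s=1$,
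\[
\mfb_1(\mco)=\mfb(\mco\times\,]-1,1[),\qquad\mco\subset\R^{2}.
\]

\begin{theorem}\label{low}
The nets $\mfb$ (for $s=2$) and $\mfb_1$ (for $s=1$) are theories which satisfy Condition $\Ns$ and violate Condition $\Nn$. In fact, for every double cone there is $c>0$ such that $\|\Pi_E\|_{\ux}^2\geq cN$ for all $E>0$ and all $\ux$.
\end{theorem}

\begin{proof}
\emph{Irreducibility.} Take $0\neq f\in\DD(\mco)$ with $q(f)=0$ and $\mco$ small. Suppose that $\mathrm{Re}\lan\psi|e^{ipx}f\ran=0$ for all $x^0$ and all $\vx$ near zero. Separating positive and negative frequencies, we get $\lan\psi|e^{ipx}f\ran=0$ for these $x$. By the spectrum condition and the edge-of-the-wedge theorem this holds for all $x$. Since $f$ is real analytic away from the origin, $\psi=0$. The vectors $e^{ipx}f$ with $\vx$ near zero thus span a dense real subspace, and their Weyl operators act irreducibly. These operators belong to both nets.

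\emph{Condition $\Ns$.} It suffices to treat $\mfb$. Put $b=\frac i2\om^{1/2}\widetilde\chi$. Then $q(f)=-2\,\mathrm{Im}\lan b|f\ran$, so $q$ is a multiple of $\ell_0$ and extends to $\LL$. For $f\in\LL$,
\begin{equation}\label{shift}
[\phi(b),W(f)]=q(f)W(f),\qquad W(\la b)W(f)W(\la b)^*=e^{i\la q(f)}W(f).
\end{equation}
Choose $h\in\LL$ with $q(h)=1$ which is orthogonal to $\ker q\subset\LL$ in the real scalar product. By normal ordering and (\ref{energy}), $\|\phi(b)^mP_E\|^2=\|P_E\phi(b)^{2m}P_E\|$ is finite for all $m$. The $m$-fold commutator of $W(nh)$ with $\phi(b)$ is $n^mW(nh)$. Hence
\begin{equation}\label{decay}
\|P_EW(nh)P_E\|\leq c_m(1+|n|)^{-m},\qquad n\in\Z,\ m\in\mathbb N .
\end{equation}
Now let $f\in\DD(\mco)$ with $q(f)=n$, and write $f=f_0+nh$. Then $\|f\|^2=\|f_0\|^2+\|nh\|^2$. As forms on vectors of finite particle number,
\begin{equation}\label{split}
W(f)=e^{-\|f_0\|^2/2}e^{ia^*(f_0)}W(nh)e^{ia(f_0)} .
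\end{equation}
We define normal contractions on $B(\hil)$ by
\[
\Gamma_n(A)=W(-nh/2)\Big(\int_0^{2\pi}\frac{d\la}{2\pi}\,e^{-in\la}W(\la b)AW(\la b)^*\Big)W(-nh/2).
\]
By (\ref{shift}) and the Weyl relations, $\Gamma_n(W(f))=W(f_0)$ and $\Gamma_{n'}(W(f))=0$ for $n'\neq n$. We insert the series (\ref{taylor}) for $f_0$, in which the term $j=0$ is absent, into (\ref{split}). For $A=W(f)$ this gives
\[
P_EAP_E=\sum_{n\in\Z}\ \sum_{\substack{\mu,\nu\\ \mu_0=\nu_0=0}}\frac{i^{|\mu|+|\nu|}}{\mu!\,\nu!}\,\tau_{\mu+\nu}(\Gamma_n(A))\,P_E\,a^*(g)^\mu W(nh)\,a(g)^\nu P_E .
\]
By the second bound in (\ref{gj}), together with (\ref{energy}) and (\ref{decay}), the last operator has norm at most $c_m(1+|n|)^{-m}C^{|\mu|+|\nu|}t^{\mu+\nu}$. By (\ref{summable}), the norms of these rank-one maps are $p$-summable for every $p>0$. As before, the identity extends to $A\in\mfb(\mco)$ by ultraweak continuity. This proves Condition $\Ns$.

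\emph{Failure of Condition $\Nn$.} Each local algebra of either net contains some $W(f)$ with $q(f)=1$. Given $\ux$, all the vectors $e^{ipx_k}f$ lie in $\DD(\mco')$ for one large double cone $\mco'$. Let $\chi$ equal one on the base of $\mco'$. In two dimensions $\|\nabla\chi\|_2$ can still be made arbitrarily small, by letting $\chi$ decrease logarithmically. With the corresponding $b$, the vector $\Psi=W(\pi b)^*\Omega$ has mean energy $\pi^2\|\nabla\chi\|_2^2/4$. So $\|\Psi-P_E\Psi\|$ is arbitrarily small. By (\ref{shift}),
\[
(\Psi|W(f)(x_k)\Psi)-\om_0(W(f))=-2e^{-\|f\|^2/2},\qquad k=1,\ldots,N.
\]
For $\fun=(P_E\Psi|\cdot P_E\Psi)$ the functional $\frac12(\fun-\fun(I)\om_0)$ lies in $\Tz_{E,1}$. Testing $\Pi_E$ on it and letting $\|\nabla\chi\|_2\to0$, we obtain $\|\Pi_E\|_{\ux}^2\geq Ne^{-\|f\|^2}$.
\end{proof}

\section{Conclusions}

Conditions $\Ns$ and $\Nn$ are equivalent for all theories exactly when $s\geq3$. In these dimensions the consequences derived from $\Nn$ in \cite{Dy1} therefore follow from the older condition of \cite{BP}. By Theorems~\ref{main} and~\ref{free}, no theory satisfying this condition has nuclear norms growing faster, on equal-time configurations, than those of the massless free field.

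Two of our estimates do not use nuclearity. The first concerns the uniqueness of the vacuum. Let $s\geq3$, and let $\om$ be a state in the weak$^*$ closure of $\TT_{E,1}$ which is invariant under one spacelike translation $a$. We apply Proposition~\ref{sum}(a) to $x_k=kna$ and let $n\to\infty$. This gives $N|\om(A)|^2\leq c$ for all $N$ and all $A\in\mfa(\mco)_1$ with $\om_0(A)=0$. Hence $\om=\om_0$. In \cite{Dy1,Dy4} this was obtained from strengthened phase space conditions; here it follows from the basic postulates.

The second concerns the momentum transfer of local operators. Let $\fun(\widetilde A(\vp))$ be the Fourier transform of $\vx\to\fun(A(\vx))$. By (\ref{surface}) with $T=0$ and Plancherel's theorem,
\begin{equation}\label{transfer}
\sup_{\fun\in\TT_{E,1}}\int d^sp\,|\vp|^2\,|\fun(\widetilde A(\vp))|^2\leq c\,\|A\|^2,\qquad A\in\mfa(\mco),
\end{equation}
in every theory and for every $s\geq1$. The model-independent bound of Buchholz \cite{Bu}, extended by Herdegen \cite{He}, has the power $s+1+\eps$ in place of $2$. The power $2$ was found by Dybalski for the massless free field in $s\geq3$, together with the fact that it cannot be lowered in that model \cite{Dy2,Dy3}. It is thus the optimal power in general.

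Two questions remain open. We do not know whether the constant in (\ref{mainv}) stays bounded as $v\to1$ in every theory, as it does for the free field; near the light cone we have only (\ref{mainall}). We also have no intrinsic characterization of the theories in $s\leq2$ which satisfy Condition $\Nn$. By \cite{Dy1} they include the massive free field.

\begin{thebibliography}{99}

\bibitem{Bos} H. Bostelmann, \emph{Phase space properties and the short distance structure in quantum field theory}, J. Math. Phys. \textbf{46} (2005) 052301, arXiv:math-ph/0409070.

\bibitem{Bu} D. Buchholz, \emph{Harmonic analysis of local operators}, Commun. Math. Phys. \textbf{129} (1990) 631--641.

\bibitem{BP} D. Buchholz and M. Porrmann, \emph{How small is the phase space in quantum field theory?}, Ann. Inst. H. Poincar\'e Phys. Th\'eor. \textbf{52} (1990) 237--257.

\bibitem{BWa} D. Buchholz and R. Wanzenberg, \emph{The realm of the vacuum}, Commun. Math. Phys. \textbf{143} (1992) 577--589.

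\bibitem{BW} D. Buchholz and E. H. Wichmann, \emph{Causal independence and the energy-level density of states in local quantum field theory}, Commun. Math. Phys. \textbf{106} (1986) 321--344.

\bibitem{Dy1} W. Dybalski, \emph{A sharpened nuclearity condition and the uniqueness of the vacuum in QFT}, Commun. Math. Phys. \textbf{283} (2008) 523--542, arXiv:0706.4049.

\bibitem{Dy2} W. Dybalski, \emph{A sharpened nuclearity condition for massless fields}, Lett. Math. Phys. \textbf{84} (2008) 217--230, arXiv:0803.1468.

\bibitem{Dy3} W. Dybalski, \emph{Spectral theory of automorphism groups and particle structures in quantum field theory}, PhD thesis, Universit\"at G\"ottingen (2008), arXiv:0901.3127.

\bibitem{Dy4} W. Dybalski, \emph{Coincidence arrangements of local observables and uniqueness of the vacuum in QFT}, arXiv:0905.2050.

\bibitem{Gl} G. Glaeser, \emph{Racine carr\'ee d'une fonction diff\'erentiable}, Ann. Inst. Fourier \textbf{13} (1963) 203--210.

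\bibitem{HS} R. Haag and J. A. Swieca, \emph{When does a quantum field theory describe particles?}, Commun. Math. Phys. \textbf{1} (1965) 308--320.

\bibitem{He} A. Herdegen, \emph{On energy-momentum transfer of quantum fields}, Lett. Math. Phys. \textbf{104} (2014) 1263--1280, arXiv:1405.5317.

\bibitem{Pi} A. Pietsch, \emph{Nuclear Locally Convex Spaces}, Springer, Berlin (1972).

\bibitem{PW} W. Pusz and S. L. Woronowicz, \emph{Passive states and KMS states for general quantum systems}, Commun. Math. Phys. \textbf{58} (1978) 273--290.

\end{thebibliography}

\end{document}
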